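\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{note}[definition]{Note}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\def\F{\mathbb F}
\def\K{\mathbb K}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf A short proof of the classification\\ of sharp tridiagonal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ito, Nomura and Terwilliger classified the sharp tridiagonal pairs over an arbitrary field. They did so by proving the $\mu$-conjecture, which says that a certain algebra $e^*_0Te^*_0$ is a polynomial algebra. Their proof rests on a series of earlier papers and on the representation theory of $U_q(\widehat{\mathfrak{sl}}_2)$. We give a short, self-contained proof of both results. A count of nonzero entries shows that $e^*_0Te^*_0$ is a quotient of the polynomial algebra, over any commutative base ring. For generic eigenvalues, a doubling construction with $2\times 2$ matrices supplies enough modules to exclude any relation. Reduction modulo the maximal ideal of a local ring then gives the result for all eigenvalues and all fields.
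\end{abstract}

\section{Tridiagonal pairs}

\noindent
Let $\F$ be any field. All rings and algebras below are associative and unital.

\begin{definition}
\label{def:tdp}
\rm \cite[Definition~1.1]{ITT}
Let $V$ be a vector space over $\F$ with $0<\dim V<\infty$. An ordered pair $A,A^*$ of linear maps $V\to V$ is a {\it tridiagonal pair} (or {\it TD pair}) on $V$ provided that:
\begin{enumerate}
\item[(i)] $A$ and $A^*$ are diagonalizable;
\item[(ii)] the eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that
$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$;
\item[(iii)] the eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$ so that
$AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$;
\item[(iv)] the only subspaces invariant under both $A$ and $A^*$ are $0$ and $V$.
\end{enumerate}
A space whose index is out of range is taken to be $0$. Listings as in (ii), (iii) are called {\it standard}. The star does not indicate an adjoint.
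\end{definition}

\noindent
TD pairs come from the study of $Q$-polynomial distance-regular graphs, and their basic theory is due to Ito, Tanabe and Terwilliger \cite{ITT}. In particular $d=\delta$ \cite[Lemma~4.5]{ITT} and $\dim V_i=\dim V^*_i$ \cite[Corollary~5.7]{ITT}. The pair is {\it sharp} if $\dim V_0=1$. This is automatic when $\F$ is algebraically closed \cite[Theorem~1.3]{NTstructure}.

\medskip
\noindent
Terwilliger \cite{Leonard} classified the TD pairs whose eigenspaces all have dimension one, and Hartwig \cite{Hartwig} those of Krawtchouk type over an algebraically closed field of characteristic zero. Ito and Terwilliger conjectured a classification of all sharp TD pairs \cite[Conjecture~14.6]{ITKrawt}, and Ito, Nomura and Terwilliger proved it in \cite{INT}. The necessity of the conditions in that classification, and the uniqueness statement, had been settled in \cite{ITT,NTsharp,NTstructure}. The proof of existence has four stages.
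\begin{enumerate}
\item[(a)] Nomura and Terwilliger attach an algebra $T$ to the eigenvalues, and show that its corner $e^*_0Te^*_0$ is commutative with $d$ generators \cite{NTtowards,NTstructure}.
\item[(b)] They show that existence follows if these generators are algebraically independent. The independence statement is the {\it $\mu$-conjecture} \cite{NTmu}.
\item[(c)] For eigenvalues of $q$-Racah type, Ito and Terwilliger construct the TD pairs from $U_q(\widehat{\mathfrak{sl}}_2)$-modules, using the tridiagonal relations and a Drinfel'd polynomial \cite{ITqRacah}. This gives the $\mu$-conjecture for that type \cite{NTmuqRacah}.
\item[(d)] The general case is reduced to the $q$-Racah case in \cite[Sections~4--17]{INT}. The reduction uses two graded algebras that map onto $T$, and the theorem on zigzag words from \cite{NTshape}.
\end{enumerate}
The case in which $q$ is not a root of unity is treated in \cite{ITaug} through the augmented tridiagonal algebra, and \cite{Ito} summarizes a construction over $\mathbb C$ by tensor products of Leonard pairs. We are not aware of a second proof of the full theorem.

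\medskip
\noindent
In this paper we prove the classification and the $\mu$-conjecture from the definitions. None of the results in (a)--(d) is assumed. The argument runs as follows. In Section~4 we obtain (a) by inspecting the last nonzero row and column of a matrix. This works over any commutative ring. In Section~5 we replace (c) by a doubling construction, which turns a module of diameter $d-1$ into a one-parameter family of modules of diameter $d$. We do not try to reach prescribed values of the $d$ generators. It is enough to reach a Zariski dense set of values, and this follows because different values of the parameter give infinitely many hyperplanes. In Section~6 we replace (d) by a short specialization argument. In Section~7 we deduce the classification, including necessity and uniqueness.

\medskip
\noindent
Several ingredients are borrowed. The algebra $T$, and the statements of Corollary~\ref{cor:three} and Proposition~\ref{prop:corner} over a field, are due to Nomura and Terwilliger \cite{NTtowards,NTstructure,NTmu}. So are the reduction to convex words \cite{NTmu} and the use of a dense family of modules to prove that $\mu$ is injective \cite{NTmuqRacah}. Up to normalization, the doubling formula (\ref{eq:double}) is that of Baseilhac \cite[Sections~2,~3]{Bas}, who derived it from the coproduct of $U_q(\widehat{\mathfrak{sl}}_2)$ and found its eigenvectors and block tridiagonal form over $\mathbb C$. The idea of reaching all eigenvalue sequences from the $q$-Racah ones is that of \cite{INT}. Section~7 condenses arguments from \cite{ITT,NTsharp,NTstructure,NTmu}. What we believe to be new is the counting argument of Lemma~\ref{lem:count}, the density argument based on (\ref{eq:weights}), and the use of a local base ring in Section~6.

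\section{Tridiagonal systems}

\noindent
To state the classification we need to record the standard listings along with the pair.

\begin{definition}
\rm \cite[Definition~2.1]{ITT}
Let $A,A^*$ be a TD pair on $V$ with standard listings $\{V_i\}_{i=0}^d$ and $\{V^*_i\}_{i=0}^d$. Let $E_i$ be the projection onto $V_i$ along the other eigenspaces of $A$, and define $E^*_i$ likewise. The sequence
\[
\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)
\]
is a {\it TD system} of {\it diameter} $d$. It is {\it sharp} if $A,A^*$ is sharp. An {\it isomorphism} of TD systems is a linear bijection that intertwines corresponding maps. We write $\theta_i$ for the eigenvalue of $A$ on $V_i$, and $\theta^*_i$ for that of $A^*$ on $V^*_i$.
\end{definition}

\noindent
Given scalars $\{\theta_i\}_{i=0}^d$, we use the polynomials
\[
\tau_i=\prod_{h=0}^{i-1}(x-\theta_h),\qquad\quad
\eta_i=\prod_{h=0}^{i-1}(x-\theta_{d-h})\qquad\quad (0\le i\le d).
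\]
The polynomials $\eta^*_i$ are formed in the same way from $\{\theta^*_i\}_{i=0}^d$.

\begin{definition}
\rm \cite[Definition~2.5]{NTmu}
Suppose $\Phi$ is sharp. Then $E^*_0$ has rank one, so there are scalars $\zeta_0,\ldots,\zeta_d$ with
\begin{equation}
\label{eq:split}
E^*_0\tau_i(A)E^*_0=
\frac{\zeta_i}{(\theta^*_0-\theta^*_1)(\theta^*_0-\theta^*_2)\cdots(\theta^*_0-\theta^*_i)}\,E^*_0 .
\end{equation}
They form the {\it split sequence} of $\Phi$. The {\it parameter array} of $\Phi$ is
\begin{equation}
\label{eq:pa}
(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d;\{\zeta_i\}_{i=0}^d).
\end{equation}
\end{definition}

\section{Statement of results}

\noindent
We will prove the following two theorems from \cite{INT}. The first is the classification.

\begin{theorem}
\label{thm:main}
Let $d\ge 0$. A sequence {\rm (\ref{eq:pa})} of scalars in $\F$ is the parameter array of some sharp TD system over $\F$ exactly when it has the following properties.
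\begin{enumerate}
\item[\rm (i)] The scalars $\theta_0,\ldots,\theta_d$ are distinct, and so are $\theta^*_0,\ldots,\theta^*_d$.
\item[\rm (ii)] All the ratios
\begin{equation}
\label{eq:ratio}
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad\quad
\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}
\qquad\quad(2\le i\le d-1)
\end{equation}
have the same value.
\item[\rm (iii)] $\zeta_0=1$, $\zeta_d\neq0$, and
$\sum_{i=0}^d\eta_{d-i}(\theta_0)\eta^*_{d-i}(\theta^*_0)\zeta_i\neq0$.
\end{enumerate}
Sharp TD systems over $\F$ with the same parameter array are isomorphic.
\end{theorem}

\noindent
The second theorem concerns the algebra $T$ of \cite[Definition~2.4]{NTstructure}. We define it over a ring.

\begin{definition}
\rm
Let $R$ be a commutative ring and let $p=(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ be a sequence in $R$. Call $p$ {\it separated} if $\theta_i-\theta_j$ and $\theta^*_i-\theta^*_j$ are units whenever $i\neq j$. For $R=\F$, call $p$ {\it feasible} if it satisfies (i) and (ii) of Theorem~\ref{thm:main}.
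\end{definition}

\begin{definition}
\label{def:T}
\rm
For a separated sequence $p$ in $R$, the $R$-algebra $T=T(p,R)$ has generators $\{e_i\}_{i=0}^d$, $\{e^*_i\}_{i=0}^d$ and relations
\begin{gather}
e_ie_j=\delta_{i,j}e_i,\qquad e^*_ie^*_j=\delta_{i,j}e^*_i,\qquad
\sum_{i=0}^de_i=\sum_{i=0}^de^*_i=1,
\label{eq:idem}\\
e^*_ia^ke^*_j=0,\qquad e_ia^{*k}e_j=0\qquad\quad(0\le k<|i-j|),
\label{eq:far}
\end{gather}
where $a=\sum_i\theta_ie_i$ and $a^*=\sum_i\theta^*_ie^*_i$.
\end{definition}

\begin{note}
\label{note:modules}
\rm
By Lagrange interpolation $e_i$ is a polynomial in $a$ of degree at most $d$, and likewise for $e^*_i$ and $a^*$. Hence $a,a^*$ generate $T$. Given (\ref{eq:idem}), the relations (\ref{eq:far}) follow from those with $k=1$: insert $1=\sum_\ell e^*_\ell$ between the factors of $a^k$, and $1=\sum_\ell e_\ell$ between those of $a^{*k}$. So for $R=\F$, a $T$-module is a vector space with two direct sum decompositions $\{e_iV\}_{i=0}^d$, $\{e^*_iV\}_{i=0}^d$ that satisfy the inclusions of Definition~\ref{def:tdp}(ii),(iii) for $A=a$, $A^*=a^*$. Some summands may be zero. A TD system with eigenvalues $p$ is the same thing as a finite-dimensional irreducible $T$-module in which no summand is zero.
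\end{note}

\begin{theorem}
\label{thm:mu}
Let $p$ be a feasible sequence in $\F$ and let $T=T(p,\F)$. Then there is an isomorphism of $\F$-algebras
\[
\mu:\F[x_1,\ldots,x_d]\to e^*_0Te^*_0,\qquad\quad x_i\mapsto e^*_0\tau_i(a)e^*_0 .
\]
\end{theorem}

\noindent
Theorem~\ref{thm:mu} is proved in Section~6 and Theorem~\ref{thm:main} in Section~7.

\section{The algebra $e^*_0Te^*_0$}

\noindent
In this section $R$ is a commutative ring, $p$ is a separated sequence in $R$, and $T=T(p,R)$. Write $C=e^*_0Te^*_0$, an $R$-algebra with identity $e^*_0$.

\begin{lemma}
\label{lem:vand}
Let $v_0,\ldots,v_d$ be elements of an $R$-module, not all zero. If $\sum_i\theta_i^kv_i=0$ for $0\le k<n$, then at least $n+1$ of the $v_i$ are nonzero. The same holds with $\theta^*_i$ in place of $\theta_i$.
\end{lemma}
\begin{proof}
Let $S=\{i\mid v_i\ne0\}$ and suppose $|S|\le n$. Pick $\ell\in S$ and put $f=\prod_{i\in S\setminus\{\ell\}}(x-\theta_i)$. Since $\deg f<n$, we have $0=\sum_if(\theta_i)v_i=f(\theta_\ell)v_\ell$. But $f(\theta_\ell)$ is a unit, a contradiction.
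\end{proof}

\begin{definition}
\rm
Let $0\le r,s\le d$. An {\it $(r,s)$-array} is a function $g$ from $\{0,\ldots,d\}^3$ to an $R$-module such that
\begin{align}
\textstyle\sum_i\theta_i^k\,g(i,t,j)&=0 &&(0\le k<|r-t|),\label{eq:A1}\\
\textstyle\sum_t\theta_t^{*k}g(i,t,j)&=0 &&(0\le k<|i-j|),\label{eq:A2}\\
\textstyle\sum_j\theta_j^k\,g(i,t,j)&=0 &&(0\le k<|t-s|),\label{eq:A3}
\end{align}
for all values of the indices that are not summed.
\end{definition}

\noindent
By (\ref{eq:far}), the function $(i,t,j)\mapsto e^*_re_ie^*_te_je^*_s$ is an $(r,s)$-array.

\begin{lemma}
\label{lem:count}
Let $g$ be a nonzero $(r,s)$-array.
\begin{enumerate}
\item[\rm (i)] Some value $g(i,t,j)$ with $2t\le r+s$ is nonzero.
\item[\rm (ii)] If $r=s=0$, then some value $g(i,t,i)$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_-$ and $t_+$ be the least and the greatest $t$ for which $g(\cdot,t,\cdot)\ne0$. Put $S=\{(i,j)\mid g(i,t_+,j)\neq0\}$. By (\ref{eq:A2}) and Lemma~\ref{lem:vand},
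\begin{equation}
\label{eq:band}
|i-j|\le t_+-t_-\qquad\quad\mbox{for all }(i,j)\in S.
\end{equation}
Let $i_+$ be the greatest first coordinate in $S$, and $j_+$ the greatest second coordinate. By (\ref{eq:A3}) and Lemma~\ref{lem:vand}, there are at least $|t_+-s|+1$ indices $j$ with $(i_+,j)\in S$. They are all at most $j_+$, so one of them satisfies $j\le j_+-(t_+-s)$. Applying (\ref{eq:band}) to $(i_+,j)$ gives the first of the inequalities
\begin{equation}
\label{eq:two}
i_+-j_+\le s-t_-,\qquad\quad j_+-i_+\le r-t_- .
\end{equation}
The second follows in the same way from (\ref{eq:A1}). Their sum is $2t_-\le r+s$, which proves (i).

Now let $r=s=0$. Then (\ref{eq:two}) forces $i_+=j_+$. There are at least $t_++1$ indices $j$ with $(i_+,j)\in S$, and by (\ref{eq:band}) they lie in the range $i_+-t_+\le j\le i_+$. Hence $j=i_+$ is one of them, which proves (ii).
\end{proof}

\begin{corollary}
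\label{cor:three}
The following hold in $T$.
\begin{enumerate}
\item[\rm (i)] Each product $e^*_re_ie^*_te_je^*_s$ is an $R$-linear combination of products $e^*_re_{i'}e^*_{t'}e_{j'}e^*_s$ with $2t'\le r+s$.
\item[\rm (ii)] The elements $e^*_0e_ie^*_0$ $(0\le i\le d)$ commute with each other.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Reduce the array $e^*_re_ie^*_te_je^*_s$ modulo the $R$-span of its values with $2t\le r+s$. The result is zero by Lemma~\ref{lem:count}(i).

(ii) The function $g(i,t,j)=e^*_0(e_ie^*_te_j-e_je^*_te_i)e^*_0$ is a $(0,0)$-array that vanishes for $i=j$. So $g=0$ by Lemma~\ref{lem:count}(ii). Now take $t=0$.
\end{proof}

\begin{proposition}
\label{prop:corner}
The algebra $C$ is commutative, and the $R$-algebra homomorphism
\[
\mu:R[x_1,\ldots,x_d]\to C,\qquad\quad x_i\mapsto e^*_0\tau_i(a)e^*_0
\]
is surjective. Moreover $Te^*_0$ is finitely generated as a right $C$-module.
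\end{proposition}
\begin{proof}
By a {\it word} we mean a product
\[
e^*_{t_n}e_{i_n}e^*_{t_{n-1}}\cdots e^*_{t_1}e_{i_1}e^*_{t_0}
\qquad\quad(n\ge0,\ \ t_0=0).
\]
By (\ref{eq:idem}) the words span $Te^*_0$. Call a word {\it convex} if $2t_k\le t_{k-1}+t_{k+1}$ for $0<k<n$. If this fails at $k$, then Corollary~\ref{cor:three}(i) expresses the word through words in which $t_k$ is smaller and the other $t_h$ are unchanged. By induction on $\sum_kt_k$, the convex words span $Te^*_0$.

In a convex word the differences $t_k-t_{k-1}$ are nondecreasing, and the first is nonnegative. So $0=t_0=\cdots=t_\ell<t_{\ell+1}<\cdots<t_n$ for some $\ell\le n$. Let $C'$ be the subalgebra of $C$ generated by the elements $e^*_0e_ie^*_0$. We have shown that
\[
Te^*_0=\sum_w wC',
\]
where $w$ runs over the finitely many words with $t_0<t_1<\cdots<t_n$. Left multiplication by $e^*_0$ kills every such $w$ other than $w=e^*_0$. Therefore $C=C'$, and $Te^*_0$ is finitely generated over $C$. By Corollary~\ref{cor:three}(ii) the algebra $C$ is commutative, so $\mu$ is defined. It is surjective because each $e_i$ is an $R$-linear combination of $1,\tau_1(a),\ldots,\tau_d(a)$.
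\end{proof}

\section{The $q$-Racah case}

\noindent
Our next task is to construct many $T$-modules when the eigenvalues are generic. These modules need not be irreducible.

\begin{definition}
\label{def:weight}
\rm
Let $p$ be a separated sequence in a field $\K$. Call a $T(p,\K)$-module $V$ {\it sharp} if it is finite-dimensional and $\dim e^*_0V=1$. Its {\it weight vector} is $m=(m_0,\ldots,m_d)$, where $m_i$ is the trace of $e^*_0e_i$ on $V$. Thus $e^*_0e_ie^*_0$ acts on $V$ as $m_ie^*_0$, and $m$ lies in the affine space
\[
H_d=\{m\in\K^{d+1}\mid m_0+\cdots+m_d=1\}.
\]
\end{definition}

\noindent
For the rest of this section fix an infinite field $\K$ and nonzero scalars $q,b,c,b^*,c^*$ in $\K$. For $d\ge0$ let $p_d$ denote the sequence given by
\begin{equation}
\label{eq:qracah}
\theta_i=bq^{2i-d}+cq^{d-2i},\qquad\quad
\theta^*_i=b^*q^{2i-d}+c^*q^{d-2i}\qquad\quad(0\le i\le d).
\end{equation}
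We will prove the following.

\begin{proposition}
\label{prop:dense}
Suppose $p_d$ is separated. Then the weight vectors of the sharp $T(p_d,\K)$-modules are Zariski dense in $H_d$. That is, a polynomial vanishing at all of them vanishes on $H_d$.
\end{proposition}

\noindent
In the next three lemmas we assume that $d\ge1$ and that $p_d$ is separated. We write $\theta_i,\theta^*_i$ for the terms of $p_d$, and $\theta'_j,\theta^{*\prime}_j$ for those of $p_{d-1}$.

\begin{lemma}
\label{lem:sep}
We have $q^2\ne1$, and $p_{d-1}$ is separated.
\end{lemma}
\begin{proof}
Observe that
\[
\theta_i-\theta_j=(q^{i-j}-q^{j-i})(bq^{i+j-d}-cq^{d-i-j}).
\]
Taking $(i,j)=(1,0)$ shows that $q^2\neq1$. For $0\le j<i\le d-1$, the two factors in the corresponding formula for $\theta'_i-\theta'_j$ are the first factor of $\theta_i-\theta_j$ and the second factor of $\theta_{i+1}-\theta_j$. Both are nonzero. The starred terms are treated alike.
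\end{proof}

\noindent
Pick a nonzero $z\in\K$ and define
\begin{gather*}
M=\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix},\\
N=(q-q^{-1})\begin{pmatrix}0&-bz\\cz^{-1}&0\end{pmatrix},\qquad\quad
N^*=(q-q^{-1})\begin{pmatrix}0&c^*\\-b^*&0\end{pmatrix}.
\end{gather*}
For $0\le j\le d-1$ put $B_j=\theta'_jM+N$ and $B^*_j=\theta^{*\prime}_jM^{-1}+N^*$. The substitution
\begin{equation}
\label{eq:subst}
(q,b,c,z)\mapsto(q^{-1},c^*,b^*,1)
\end{equation}
turns $\theta_i,\theta'_j,M,N,B_j$ into $\theta^*_i,\theta^{*\prime}_j,M^{-1},N^*,B^*_j$. For each integer $j$ define nonzero vectors
\[
v^-_j=\begin{pmatrix}z\\q^{n}\end{pmatrix},\qquad\quad
v^+_j=\begin{pmatrix}bz\\cq^{-n}\end{pmatrix},\qquad\quad\mbox{where }n=2j-d+1.
\]

\begin{lemma}
\label{lem:2x2}
For $0\le j\le d-1$,
\begin{gather}
B_jv^-_j=\theta_jv^-_j,\qquad\quad B_jv^+_j=\theta_{j+1}v^+_j,\label{eq:eig}\\
M^{-1}v^-_j=q^{-1}v^-_{j+1},\qquad\quad M^{-1}v^+_j=q^{-1}v^+_{j-1}.\label{eq:shift}
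\end{gather}
In particular $v^-_j,v^+_j$ is a basis of $\K^2$.
\end{lemma}
\begin{proof}
With $n$ as above, we have $\theta'_j=bq^n+cq^{-n}$, $\theta_j=bq^{n-1}+cq^{1-n}$ and $\theta_{j+1}=bq^{n+1}+cq^{-n-1}$. Hence
\[
\frac{B_j-\theta_jI}{q-q^{-1}}=\begin{pmatrix}bq^n&-bz\\cz^{-1}&-cq^{-n}\end{pmatrix},\qquad\quad
\frac{B_j-\theta_{j+1}I}{q-q^{-1}}=\begin{pmatrix}cq^{-n}&-bz\\cz^{-1}&-bq^{n}\end{pmatrix}.
\]
The first matrix kills $v^-_j$ and the second kills $v^+_j$. The equations (\ref{eq:shift}) are immediate. The last assertion holds because $\theta_j\ne\theta_{j+1}$.
\end{proof}

\noindent
Let $P_j$ be the projection onto the $\theta_j$-eigenspace of $B_j$ along its other eigenspace. Define $P^*_0$ in the same way from $B^*_0$ and $\theta^*_0$. Thus
\[
P_j=\frac{B_j-\theta_{j+1}I}{\theta_j-\theta_{j+1}},\qquad\quad
P^*_0=\frac{B^*_0-\theta^*_1I}{\theta^*_0-\theta^*_1}.
\]
Put $\kappa_j=\tr(P^*_0P_j)$. Since $M$ is diagonal and $N,N^*$ have zero diagonal,
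\begin{equation}
\label{eq:kappa}
\kappa_j=\gamma_j+\frac{\lambda}{(\theta_j-\theta_{j+1})(\theta^*_0-\theta^*_1)}
\qquad\quad(0\le j\le d-1),
\end{equation}
where $\gamma_j$ does not depend on $z$ and
\begin{equation}
\label{eq:lambda}
\lambda=\tr(NN^*)=(q-q^{-1})^2(bb^*z+cc^*z^{-1}).
\end{equation}
We now come to the doubling construction.

\begin{lemma}
\label{lem:double}
Let $W$ be a sharp $T(p_{d-1},\K)$-module with weight vector $m'$, and let $A',A^{*\prime}$ denote the actions of $a,a^*$ on $W$. Then $V=\K^2\otimes W$ is a sharp $T(p_d,\K)$-module on which $a,a^*$ act as
\begin{equation}
\label{eq:double}
A=M\otimes A'+N\otimes I,\qquad\quad A^*=M^{-1}\otimes A^{*\prime}+N^*\otimes I .
\end{equation}
Its weight vector is given by
\begin{equation}
\label{eq:weights}
m_i=\kappa_im'_i+(1-\kappa_{i-1})m'_{i-1}\qquad\quad(0\le i\le d),
\end{equation}
where the terms involving $m'_{-1}$ and $m'_d$ are omitted.
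\end{lemma}
\begin{proof}
Let $E'_j,E^{*\prime}_j$ denote the actions of $e_j,e^*_j$ on $W$. Put $W_j=E'_jW$, with $W_j=0$ unless $0\le j\le d-1$, and define
\[
V_i=v^-_i\otimes W_i+v^+_{i-1}\otimes W_{i-1}.
\]
On $\K^2\otimes W_j$ the map $A$ acts as $B_j\otimes I$. So by Lemma~\ref{lem:2x2}, $V$ is the direct sum of $V_0,\ldots,V_d$, the map $A$ acts on $V_i$ as $\theta_i$, and
\begin{equation}
\label{eq:two-spaces}
\K^2\otimes W_j\subseteq V_j+V_{j+1}.
\end{equation}
Since $A^{*\prime}W_j\subseteq W_{j-1}+W_j+W_{j+1}$, the equations (\ref{eq:shift}) give
\begin{align*}
A^*(v^-_j\otimes W_j)&\subseteq \K^2\otimes(W_{j-1}+W_j)+v^-_{j+1}\otimes W_{j+1},\\
A^*(v^+_j\otimes W_j)&\subseteq v^+_{j-1}\otimes W_{j-1}+\K^2\otimes(W_j+W_{j+1}).
\end{align*}
By (\ref{eq:two-spaces}), the first space on the right lies in $V_{j-1}+V_j+V_{j+1}$ and the second in $V_j+V_{j+1}+V_{j+2}$. Therefore $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.

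This argument used nothing about the matrix $N^*$. So after the substitution (\ref{eq:subst}) it applies with the roles of $A$ and $A^*$ exchanged. By Note~\ref{note:modules}, $V$ is a $T(p_d,\K)$-module. The elements $e_i$ and $e^*_0$ act on it as
\[
E_i=P_i\otimes E'_i+(I-P_{i-1})\otimes E'_{i-1},\qquad\quad E^*_0=P^*_0\otimes E^{*\prime}_0,
\]
where terms that are out of range are omitted. Hence $E^*_0$ has rank one. Taking the trace of $E^*_0E_i$ gives (\ref{eq:weights}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
We use induction on $d$. For $d=0$ the set $H_0$ is a single point, and it is the weight vector of the module $\K$. Let $d\ge1$, and let $h$ be a polynomial that vanishes at all the weight vectors for $p_d$. For each nonzero $z$, formula (\ref{eq:weights}) defines an affine map
\[
L_z:H_{d-1}\to H_d,\qquad\quad m'\mapsto m.
\]
By Lemma~\ref{lem:double}, $h\circ L_z$ vanishes at all the weight vectors for $p_{d-1}$. By Lemma~\ref{lem:sep} and induction, $h$ vanishes on $L_z(H_{d-1})$.

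Suppose that $\kappa_j\ne1$ for all $j$. Then we can solve (\ref{eq:weights}) for $m'_{d-1},\ldots,m'_0$ in turn, using $m_d,\ldots,m_1$. So $L_z$ is injective, and its image is a hyperplane of $H_d$. The same elimination shows that this hyperplane has just one point with $m_i=0$ for all $i\ge2$, namely $(\kappa_0,1-\kappa_0,0,\ldots,0)$. Thus the hyperplane determines $\kappa_0$, and by (\ref{eq:kappa}) it determines $\lambda$.

By (\ref{eq:lambda}), $\lambda$ takes infinitely many values as $z$ varies. By (\ref{eq:kappa}), at most $d$ of these values make some $\kappa_j$ equal to $1$. So $h$ vanishes on infinitely many hyperplanes of $H_d$. Each of them contributes a different linear factor to the restriction of $h$ to $H_d$. That restriction is therefore zero.
\end{proof}

\section{The proof of Theorem \ref{thm:mu}}

\noindent
Let $p$ be a feasible sequence in $\F$. By Proposition~\ref{prop:corner} we only have to show that $\mu$ is injective. For $d=0$ we have $T=\F$, so assume $d\ge1$. We will deform $p$ to a sequence covered by Section~5.

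Choose $\beta\in\F$ so that the ratios (\ref{eq:ratio}) all equal $\beta+1$; any $\beta$ will do if $d\le2$. If $d=1$, introduce the auxiliary values $\theta_2=\theta_0$ and $\theta^*_2=\theta^*_0$. Let $u$ be an indeterminate. Define $\tilde\theta_i\in\F[u]$ by $\tilde\theta_i=\theta_i$ for $i=0,1,2$ and
\begin{equation}
\label{eq:rec}
\tilde\theta_{i-2}-\tilde\theta_{i+1}=(\beta+u+1)(\tilde\theta_{i-1}-\tilde\theta_i)\qquad\quad(i\ge2).
\end{equation}
Define $\tilde\theta^*_i$ in the same way, and put $\tilde p=(\{\tilde\theta_i\}_{i=0}^d;\{\tilde\theta^*_i\}_{i=0}^d)$. Let
\[
R=\{f/g\mid f,g\in\F[u],\ g(0)\ne0\}.
\]
This is a local ring with $R/uR=\F$. By feasibility $\tilde p$ reduces to $p$ modulo $u$, so $\tilde p$ is separated in $R$. Let $\tilde T=T(\tilde p,R)$, and let
\[
\tilde\mu:R[x_1,\ldots,x_d]\to e^*_0\tilde Te^*_0
\]
be the surjection from Proposition~\ref{prop:corner}.

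\begin{lemma}
\label{lem:generic}
The map $\tilde\mu$ is injective.
\end{lemma}
\begin{proof}
Let $\K$ be an algebraic closure of $\F(u)$, and choose $q\in\K$ with $q^2+q^{-2}=\beta+u$. Then $q^2$ is transcendental over $\F$. The recurrence (\ref{eq:rec}) has the distinct characteristic roots $1,q^2,q^{-2}$, so
\[
\tilde\theta_i=\alpha+bq^{2i-d}+cq^{d-2i},\qquad\quad
\tilde\theta^*_i=\alpha^*+b^*q^{2i-d}+c^*q^{d-2i}
\]
with coefficients in $\K$. If $bc=0$, then $\theta_2-\theta_1=q^{\pm2}(\theta_1-\theta_0)$, which would put $q^2$ in $\F$. Hence $bc\ne0$, and likewise $b^*c^*\neq0$. Adding constants to $a$ and $a^*$ changes neither the relations (\ref{eq:far}) with $k=1$ nor the weight vectors. So by Proposition~\ref{prop:dense}, the weight vectors of the sharp $T(\tilde p,\K)$-modules are dense in $H_d$.

Such a module $V$ is also a $\tilde T$-module. Let $m$ be its weight vector, and form the polynomials $\tilde\tau_i$ from $\tilde p$. Then $\tilde\mu(x_i)$ acts on $e^*_0V$ as the scalar
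\[
\xi_i(m)=\sum_{j=i}^d\tilde\tau_i(\tilde\theta_j)\,m_j\qquad\quad(1\le i\le d).
\]
Suppose $\tilde\mu(f)=0$. Then $f(\xi_1(m),\ldots,\xi_d(m))=0$ for every weight vector $m$, and hence for every $m\in H_d$. The forms $\xi_i$ are triangular in $m_1,\ldots,m_d$ with nonzero diagonal coefficients, so together they map $H_d$ onto $\K^d$. Therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
The defining relations of $\tilde T$ reduce modulo $u$ to those of $T$, so $T=\tilde T/u\tilde T$. For $f\in\F[x_1,\ldots,x_d]$ the element $\tilde\mu(f)$ reduces to $\mu(f)$. Suppose $\mu(f)=0$. Then $\tilde\mu(f)=uy$ for some $y\in\tilde T$. Multiplying on both sides by $e^*_0$, we may assume $y\in e^*_0\tilde Te^*_0$. Since $\tilde\mu$ is surjective, $y=\tilde\mu(g)$ for some $g\in R[x_1,\ldots,x_d]$. Now $f=ug$ by Lemma~\ref{lem:generic}. The coefficients of $f$ thus lie in $\F\cap uR=0$.
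\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\noindent
In this section $p$ is a separated sequence in $\F$, and $T=T(p,\F)$. For a $T$-module $V$ we write $V_i=e_iV$ and $V^*_i=e^*_iV$.

\begin{lemma}
\label{lem:inj}
Let $V$ be an irreducible $T$-module with $V_d\ne0$. Then $e_d$ is injective on $V^*_0$, and $e^*_d$ is injective on $V_0$.
\end{lemma}
\begin{proof}
Assume $d\geq1$, the case $d=0$ being trivial. Put $U_i=V_0+\cdots+V_i$ and $U^*_i=V^*_0+\cdots+V^*_i$, with $U_{-1}=U^*_{-1}=0$. For $i,j\ge0$ with $i+j=d-1$,
\[
(a-\theta_i)(U_i\cap U^*_j)\subseteq U_{i-1}\cap U^*_{j+1},\qquad
(a^*-\theta^*_j)(U_i\cap U^*_j)\subseteq U_{i+1}\cap U^*_{j-1}.
\]
So $\sum_{i+j=d-1}U_i\cap U^*_j$ is a submodule. It lies in $U_{d-1}\ne V$, so it is zero. In particular $U_{d-1}\cap V^*_0=0$ and $V_0\cap U^*_{d-1}=0$. Since $U_{d-1}$ and $U^*_{d-1}$ are the kernels of $e_d$ and $e^*_d$, the lemma follows.
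\end{proof}

\begin{corollary}
\label{cor:ends}
In a TD system, $E_0$ and $E^*_0$ have the same rank, and the products
$E^*_0E_0E^*_0$, $E^*_0E_dE^*_0$, $E^*_dE_0E^*_0$ are nonzero.
\end{corollary}
\begin{proof}
Reversing either standard listing gives another TD system. So by Lemma~\ref{lem:inj}, both $E_0$ and $E_d$ are injective on $V^*_0$, and both $E^*_0$ and $E^*_d$ are injective on $V_0$ and on $V_d$.
\end{proof}

\noindent
The next lemma, which is \cite[Theorem~11.1]{ITT}, accounts for condition (ii) of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:feasible}
The eigenvalues of a TD system form a feasible sequence.
\end{lemma}
\begin{proof}
Condition (i) holds by definition, and for (ii) we may assume $d\ge3$. By interpolation there is a polynomial $f=\sum_kf_kx^k$ of degree at most $d$ with
\begin{equation}
\label{eq:f}
f(\theta_i)-f(\theta_{i-1})=\theta_i\theta_{i-1}(\theta_i-\theta_{i-1})\qquad\quad(1\le i\le d).
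\end{equation}
Then
\begin{equation}
\label{eq:AA}
A^2A^*A-AA^*A^2=f(A)A^*-A^*f(A),
\end{equation}
as one sees on multiplying by $E_i$ on the left and $E_j$ on the right.

Let $n=\max\{3,\deg f\}$. For $0\le j\le d-n$ put
\[
X_j=E^*_{j+n}A^nE^*_j=E^*_{j+n}AE^*_{j+n-1}\cdots AE^*_j .
\]
This is a factor of $E^*_dAE^*_{d-1}\cdots AE^*_0=E^*_dA^dE^*_0=\eta_d(\theta_0)E^*_dE_0E^*_0$, so $X_j\ne0$ by Corollary~\ref{cor:ends}. Multiply (\ref{eq:AA}) by $E^*_{j+n}$ on the left and $E^*_j$ on the right. The right side becomes $f_n(\theta^*_j-\theta^*_{j+n})X_j$. The left side becomes $0$ if $n>3$, and $(\theta^*_{j+1}-\theta^*_{j+2})X_j$ if $n=3$. Hence $n=3$ and
\[
f_3(\theta^*_{i-2}-\theta^*_{i+1})=\theta^*_{i-1}-\theta^*_i\qquad\quad(2\le i\le d-1).
\]
Since $\deg f\le 3$, equation (\ref{eq:f}) now reads
\[
f_3(\theta_i^2+\theta_i\theta_{i-1}+\theta_{i-1}^2)+f_2(\theta_i+\theta_{i-1})+f_1=\theta_i\theta_{i-1}.
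\]
Subtract this from the same equation for $i+1$, and divide by $\theta_{i+1}-\theta_{i-1}$. The result is $f_3(\theta_{i-1}+\theta_i+\theta_{i+1})+f_2=\theta_i$ for $1\le i\le d-1$. A second subtraction gives $f_3(\theta_{i-2}-\theta_{i+1})=\theta_{i-1}-\theta_i$ for $2\le i\le d-1$. So every ratio in (\ref{eq:ratio}) equals $1/f_3$.
\end{proof}

\noindent
Formula (\ref{eq:split}) defines a split sequence for any sharp $T$-module, and always $\zeta_0=1$.

\begin{lemma}
\label{lem:iii}
Let $V$ be a sharp $T$-module with weight vector $m$. Its split sequence satisfies condition {\rm (iii)} of Theorem~\ref{thm:main} if and only if $m_0m_d\ne0$.
\end{lemma}
\begin{proof}
We have $\tau_d(a)=\tau_d(\theta_d)e_d$ and $\eta_d(a)=\eta_d(\theta_0)e_0$. By induction on $n$,
\[
\sum_{i=0}^n\eta_{d-i}(\theta_0)\tau_i=\eta_{d-n}(\theta_0)(x-\theta_1)\cdots(x-\theta_n),
\]
and for $n=d$ the right side is $\eta_d$. The denominator in (\ref{eq:split}) equals $\eta^*_d(\theta^*_0)/\eta^*_{d-i}(\theta^*_0)$. Therefore
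\[
\tau_d(\theta_d)\eta^*_d(\theta^*_0)\,m_d=\zeta_d,\qquad
\eta_d(\theta_0)\eta^*_d(\theta^*_0)\,m_0=\sum_{i=0}^d\eta_{d-i}(\theta_0)\eta^*_{d-i}(\theta^*_0)\zeta_i .
\]
The coefficients of $m_d$ and $m_0$ are nonzero.
\end{proof}

\begin{lemma}
\label{lem:simple}
Suppose $p$ is feasible, and let $\zeta_0=1,\zeta_1,\ldots,\zeta_d$ be scalars in $\F$. Up to isomorphism there is exactly one irreducible sharp $T$-module with split sequence $\{\zeta_i\}_{i=0}^d$.
\end{lemma}
\begin{proof}
Write $C=e^*_0Te^*_0$. By Theorem~\ref{thm:mu} there is a unique one-dimensional $C$-module $Z$ on which each $e^*_0\tau_i(a)e^*_0$ acts as the scalar in (\ref{eq:split}). A sharp $T$-module $V$ has the given split sequence exactly when $e^*_0V\cong Z$ as $C$-modules.

Form the $T$-module $Y=Te^*_0\otimes_CZ$. It is finite-dimensional by Proposition~\ref{prop:corner}. Since $Te^*_0=C\oplus(1-e^*_0)Te^*_0$ as right $C$-modules, we have $e^*_0Y\cong Z$. This line generates $Y$, so $e^*_0$ kills every proper submodule. It therefore kills their sum $Y'$, and $Y'$ is the unique maximal submodule of $Y$. The quotient $Y/Y'$ has the required properties.

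Let $V$ be any module with these properties. An isomorphism $Z\to e^*_0V$ induces a nonzero $T$-module homomorphism $Y\to V$. This is onto, its kernel is a maximal submodule, and so $V\cong Y/Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be a sharp TD system. Its parameter array satisfies (i) and (ii) by Lemma~\ref{lem:feasible}, and (iii) by Corollary~\ref{cor:ends} and Lemma~\ref{lem:iii}. By Note~\ref{note:modules} and Lemma~\ref{lem:simple}, the array determines $\Phi$ up to isomorphism.

Conversely, let (\ref{eq:pa}) satisfy (i)--(iii), and let $V$ be the irreducible sharp $T$-module from Lemma~\ref{lem:simple}. By Lemma~\ref{lem:iii} we have $m_0m_d\ne0$, so $V_0$ and $V_d$ are nonzero. Also $V^*_0\ne0$ by construction, and $V^*_d\ne0$ by Lemma~\ref{lem:inj}. If $V_i=0$ for some $i$ with $0<i<d$, then $V_0+\cdots+V_{i-1}$ is a proper nonzero submodule, which is impossible. In the same way every $V^*_i$ is nonzero. By Note~\ref{note:modules}, $V$ carries a TD system with parameter array (\ref{eq:pa}), and it is sharp by Corollary~\ref{cor:ends}.
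\end{proof}

\section{Comments}

\noindent
The results above also give the classification over an algebraically closed field, which is \cite[Corollary~18.1]{INT}.

\begin{corollary}
If $\F$ is algebraically closed, then every TD system over $\F$ is sharp. Consequently the isomorphism classes of TD systems over $\F$ correspond bijectively to the sequences {\rm (\ref{eq:pa})} that satisfy {\rm (i)--(iii)} of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
We argue as in \cite{NTstructure}. View the underlying space $V$ as a $T$-module. The algebra $e^*_0Te^*_0$ is commutative by Proposition~\ref{prop:corner}, so it has a common eigenvector $v\in e^*_0V$. By irreducibility $V=Tv$. Hence $e^*_0V=e^*_0Te^*_0v=\F v$, and the system is sharp by Corollary~\ref{cor:ends}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{note}
\rm
In the proof of Theorem~\ref{thm:mu}, condition (ii) of Theorem~\ref{thm:main} is used once, to ensure that $\tilde p$ reduces to $p$. The doubling construction is only ever applied with $q$ transcendental over $\F$. This is why roots of unity, the values $\beta=\pm2$, finite fields and characteristic $2$ need no separate treatment.
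\end{note}

\begin{thebibliography}{99}

\bibitem{Bas}
P.~Baseilhac, A family of tridiagonal pairs and related symmetric functions, {\it J. Phys. A} {\bf 39} (2006) 11773--11791; arXiv:math-ph/0604035.

\bibitem{Hartwig}
B.~Hartwig, The tetrahedron algebra and its finite-dimensional irreducible modules, {\it Linear Algebra Appl.} {\bf 422} (2007) 219--235.

\bibitem{Ito}
T.~Ito, The classification of TD-pairs, {\it RIMS K\^oky\^uroku} {\bf 1926}.

\bibitem{INT}
T.~Ito, K.~Nomura, P.~Terwilliger, A classification of sharp tridiagonal pairs, {\it Linear Algebra Appl.} {\bf 435} (2011) 1857--1884; arXiv:1001.1812.

\bibitem{ITT}
T.~Ito, K.~Tanabe, P.~Terwilliger, Some algebra related to $P$- and $Q$-polynomial association schemes, in {\it Codes and Association Schemes (Piscataway NJ, 1999)}, Amer. Math. Soc., Providence RI, 2001, 167--192; arXiv:math/0406556.

\bibitem{ITKrawt}
T.~Ito, P.~Terwilliger, Tridiagonal pairs of Krawtchouk type, {\it Linear Algebra Appl.} {\bf 427} (2007) 218--233.

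\bibitem{ITqRacah}
T.~Ito, P.~Terwilliger, Tridiagonal pairs of $q$-Racah type, {\it J. Algebra} {\bf 322} (2009) 68--93; arXiv:0807.0271.

\bibitem{ITaug}
T.~Ito, P.~Terwilliger, The augmented tridiagonal algebra, {\it Kyushu J. Math.} {\bf 64} (2010) 81--144; arXiv:0904.2889.

\bibitem{NTsharp}
K.~Nomura, P.~Terwilliger, Sharp tridiagonal pairs, {\it Linear Algebra Appl.} {\bf 429} (2008) 79--99; arXiv:0712.3665.

\bibitem{NTtowards}
K.~Nomura, P.~Terwilliger, Towards a classification of the tridiagonal pairs, {\it Linear Algebra Appl.} {\bf 429} (2008) 503--518; arXiv:0801.0621.

\bibitem{NTstructure}
K.~Nomura, P.~Terwilliger, The structure of a tridiagonal pair, {\it Linear Algebra Appl.} {\bf 429} (2008) 1647--1662; arXiv:0802.1096.

\bibitem{NTmu}
K.~Nomura, P.~Terwilliger, Tridiagonal pairs and the $\mu$-conjecture, {\it Linear Algebra Appl.} {\bf 430} (2009) 455--482; arXiv:0908.2604.

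\bibitem{NTshape}
K.~Nomura, P.~Terwilliger, On the shape of a tridiagonal pair, {\it Linear Algebra Appl.} {\bf 432} (2010) 615--636; arXiv:0906.3838.

\bibitem{NTmuqRacah}
K.~Nomura, P.~Terwilliger, Tridiagonal pairs of $q$-Racah type and the $\mu$-conjecture, {\it Linear Algebra Appl.} {\bf 432} (2010) 3201--3209; arXiv:0908.3151.

\bibitem{Leonard}
P.~Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other, {\it Linear Algebra Appl.} {\bf 330} (2001) 149--203; arXiv:math/0406555.

\end{thebibliography}

\end{document}
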